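\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mass}{mass}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\title{Counting unimodular lattices without listing them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
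There are about $n^{n^2/4}$ isometry classes of unimodular lattices of rank $n$. We give an exact formula for their number, and for the number of those with any given root system, which can be evaluated in time $2^{O(n^2)}$. We also find an asymptotic equivalent for the remainder when this count is truncated at any order $k\leq(\frac12-\epsilon)n$. As an application, we determine asymptotically how many lattices King's lower bound misses.
\end{abstract}

\section{Introduction}

\subsection{The number of unimodular lattices}

Let $\X_n$ be the set of isometry classes of integral unimodular Euclidean lattices of rank $n$, and let $\m_n=\sum_{[L]\in\X_n}1/|\OO(L)|$ be its mass. A superscript ``even'' or ``odd'' restricts a notation to the lattices of that parity. Whenever even unimodular lattices of rank $n$ are mentioned, we assume $8\mid n$.

The set $\X_n$ has long been known for $n\leq 25$ (see \cite{splag}). Chenevier \cite{hunting} proved
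\[|\X_{26}|=2566\qquad\text{and}\qquad|\X_{27}|=17059.\]
This was followed by $|\X_{28}|=374\,062$, due to Allombert and Chenevier \cite{hunting2}, and by $|\X_{29}|=38\,966\,352$, due to Chenevier and Ta\"ibi \cite{rank29}, who also treated three root systems in rank $30$. Each of these numbers is the length of a complete list of lattices. The mass formula gives $|\X_n|=n^{n^2/4}e^{O(n^2)}$, so any method which counts by listing needs at least that many steps.

\subsection{An exact count in every rank}

Our first result is that the list can be dispensed with. For a lattice $L$ and an integer $\mu\geq1$, let $L(\leq\mu)$ be the sublattice generated by the $v\in L$ of norm $v.v\leq\mu$.

\begin{thmintro}\label{thmA}
There is a deterministic algorithm which, given $n,\mu\geq1$, runs in time $(2\mu)^{O(n^2)}$ and returns the isometry classes of the lattices $S=L(\leq\mu)$ with $[L]\in\X_n$, together with, for each such $S$, the exact numbers of odd and of even classes $[L]\in\X_n$ with $L(\leq\mu)\simeq S$.

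In particular, $|\X_n|$ and $|\X_n^\ev|$ can be computed in time $2^{O(n^2)}$.
\end{thmintro}

For large $n$ and fixed $\mu$, this time is $|\X_n|^{O(1/\log n)}$. The case $\mu=2$ gives the number of classes with each root system, of which King's algorithm \cite{king} gives the mass. The case $\mu=3$ decides whether the unimodular lattices of rank $n$ are determined by their vectors of norm $\leq3$, as they are for $n\leq29$ by \cite{hunting,hunting2,rank29}. The algorithm evaluates the explicit formulas \eqref{eq:formula}, \eqref{eq:count}, \eqref{eq:triangular} and \eqref{eq:aS} below.

\subsection{The leading digits}

Most of that time is spent on the last digits of $|\X_n|$. To separate them from the first ones, set
\begin{equation}\label{eq:Tj}
\T_j(n)=\sum_{[L]\in\X_n}\frac{|\{g\in\OO(L)\mid \rk(g-1)=j\}|}{|\OO(L)|}.
\end{equation}
Thus $\T_0(n)=\m_n$. We use the convention $\m_0=1$.

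\begin{thmintro}\label{thmB}
Fix $\epsilon>0$. For $n\to\infty$, and uniformly for $0\leq k\leq(\frac12-\epsilon)n$, we have
\[|\X_n|-2\sum_{j<k}\T_j(n)\;=\;2^{1+k(n-k-1)/2}\,\m_k\,\m_{n-k}\,\Bigl(1+O_\epsilon\bigl((3/4)^{\epsilon n}\bigr)\Bigr).\]
The same holds for $|\X_n^\ev|-2\sum_{j<k}\T^\ev_j(n)$, with the right-hand side multiplied by $2^k\m_n^\ev/\m_n$. The rational numbers $\T_j(n)$ and $\T_j^\ev(n)$ can be computed in time $2^{O(j^2)}n^{O(1)}$.
\end{thmintro}

The relative error after $k$ terms is therefore $n^{-k(n-k)/2}e^{O(kn)}$. With $k$ close to $\sqrt{\log n}$, we obtain $|\X_n|$ in time polynomial in $n$ up to a relative error $\exp(-c\,n(\log n)^{3/2})$, for some $c>0$ and all large $n$.

The closest earlier result is due to Wang and Yi \cite{wangyi} and concerns even lattices. Going beyond Bannai's theorem on the mass of the lattices with trivial isometry group \cite{bannai}, they prove $|\X_n^\ev|\sim2\m_n^\ev$, give the asymptotics of the terms with $j\leq7$, and show that the relative remainder for $k=8$ is $n^{-4n}e^{O(n)}$.

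\subsection{King's lower bound}

Let $\W(L)\subset\OO(L)$ be the group generated by the reflections in the vectors of norm $1$ or $2$. Up to roundings, the lower bound for $|\X_n|$ in \cite[\S6]{king} is
\[\mathrm{K}_n=\sum_{[L]\in\X_n}\frac{|\pm\W(L)|}{|\OO(L)|}.\]
It was noticed in \cite{hunting,rank29} that this bound is rather close to the truth in the known cases.

\begin{thmintro}\label{thmC}
For $n\to\infty$ we have
\[|\X_n|-\mathrm{K}_n\sim\frac{8^{\,n-8}}{1\,451\,520}\,\m_{n-7}\qquad\text{and}\qquad
|\X^\ev_n|-\mathrm{K}^\ev_n\sim\frac{16^{\,n-9}}{348\,364\,800}\,\m^\ev_{n-8}.\]
\end{thmintro}

\subsection{The method, and what it does not give}

We start from the classical remark that $|\X_n|$ is the mass of the pairs $(L,g)$ with $g\in\OO(L)$. This is the simplest case of the trace formula. Sorted by the characteristic polynomial of $g$, its terms are Chenevier's characteristic masses \cite{charmass}. Ta\"ibi \cite{taibi} gave an algorithm for the corresponding orbital integrals which applies to even unimodular lattices. We do not know of a complexity bound for that algorithm.

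In Section~\ref{sec:pairs} we compare an arbitrary lattice equipped with an isometry to a sum of maximal lattices, whose masses are known by the work of Shimura, and we show that this comparison involves few lattices. In Section~\ref{sec:A} we take the triangular system of \cite[\S2]{king}, which goes back to a suggestion of Borcherds, and add an isometry to every object in it. Its solution then gives class numbers instead of masses. Theorems~\ref{thmB} and~\ref{thmC} are proved in the last two sections, where the main point is that involutions dominate each $\T_j(n)$, uniformly in $j$.

We have not implemented the algorithm, and its constants are far from optimized. In particular, this paper does not give the numerical value of $|\X_{30}|$. As there are only $e^{O(\sqrt n)}$ possible characteristic polynomials, one may hope to compute $|\X_n|$ in time $e^{O(\sqrt n)}$. We have not been able to prove this.

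\section{General conventions and notations}\label{sec:not}

(i) A \emph{lattice} is integral and positive definite, except when we speak of a $\Z$-lattice or an $\mathcal O_m$-lattice in a given space, where no integrality is assumed. The dual of a lattice $N$ is $N^\sharp$. Its \emph{residue} $\res N=N^\sharp/N$ has order $\det N$ and carries a $\Q/\Z$-valued bilinear form. The integral overlattices of $N$ correspond to the isotropic subgroups of $\res N$, and the unimodular ones to the Lagrangians. If $N$ is saturated in a lattice $L$, the orthogonal projection of $L^\sharp$ to $N\otimes\Q$ is $N^\sharp$. The unimodular overlattices of $N\perp K$ in which $N$ and $K$ are saturated correspond to the isometries $\res N\to-\res K$.

\smallskip
(ii) For a function $F$ on the isomorphism classes of a finite groupoid $\mathcal G$, we set $\int_{\mathcal G}F=\sum_{[x]}F(x)/|\mathrm{Aut}\,x|$ and $\mass\mathcal G=\int_{\mathcal G}1$. If $\mathcal G'$ is the groupoid of the $(x,y)$ with $y$ in a finite set $Y(x)$ depending functorially on $x$, the orbit-stabilizer formula gives
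\begin{equation}\label{eq:fubini}
\int_{\mathcal G'}F=\int_{x\in\mathcal G}\ \sum_{y\in Y(x)}F(x,y).
\end{equation}

(iii) A \emph{pair} $(N,h)$ is a lattice $N$ with an element $h\in\OO(N)$. We denote by $\mathcal P(r,D)$ the groupoid of pairs of rank $r$ and determinant $D$. By \eqref{eq:fubini},
\begin{equation}\label{eq:burnside}
|\X_n|=\mass\mathcal P(n,1).
\end{equation}

(iv) Implied constants are absolute unless they carry a subscript, and $C$ is an absolute constant which may change at each occurrence. Time is counted in bit operations. We freely use that linear algebra over $\Z$ (Hermite and Smith forms) takes polynomial time.

\smallskip
(v) We set $\omega_a=\prod_{i=1}^a\pi^{-i/2}\Gamma(i/2)$. For $1\leq i\leq n$ the logarithm of the $i$-th factor is $\frac i2\log n+O(n)$, so
\begin{equation}\label{eq:omega}
\omega_n/\omega_a=n^{(n^2-a^2)/4}e^{O(n(n-a))}\quad\text{and}\quad\omega_a=n^{a^2/4}e^{O(n^2)}\qquad(0\leq a\leq n).
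\end{equation}

\section{Three mass formulas}

\subsection{Genera of lattices}\label{sub:quad}

Consider a genus of rank $a\geq3$ and determinant $D$, with residue $\bigoplus_{i=1}^a\Z/d_i$, where $d_1\mid\dots\mid d_a$. Let $\nu=O(\log 2D)$ be the total number of its nonzero Jordan constituents at the primes dividing $2D$. By \cite{csmass}, its mass is $2\omega_a\prod_p2\mathfrak m_p$, where $\mathfrak m_p$ is the product of the following terms, read off from the $p$-adic Jordan decomposition.
\begin{itemize}
\item The \emph{diagonal factors}. For $p\mid 2D$ there are $O(\nu)$ of them in all, and they lie between two positive absolute constants. For $p\nmid 2D$ they give $2\mathfrak m_p=1+O(p^{-2})$.
\item The \emph{cross terms}, whose product over all $p$ is $\prod_{i<i'}(d_{i'}/d_i)^{1/2}$.
\item For $p=2$, the \emph{type factor} $2^{u-v}$, where $u\leq\nu$ counts the adjacent pairs of odd constituents and $v$ is the total rank of the even ones.
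\end{itemize}
Together with the description of genera by their symbols \cite[Ch.~15]{splag}, this has the following consequences.

\smallskip
{\bf (Q1)} For $a\geq3$, there are at most $C^\nu$ genera with given $d_i$, each of mass at most $C^\nu\omega_a\prod_{i<i'}(d_{i'}/d_i)^{1/2}$. For $a\leq2$, reduction theory shows that there are $O(D)$ classes of determinant $D$. So any genus of rank $a\geq1$ has mass at most $\omega_a(2D)^{O(a)}$.

{\bf (Q2)} We have $\m_a\asymp\m_a^\od\asymp\omega_a$ and $\m_a^\ev\asymp2^{-a}\omega_a$ for $a\geq1$.

{\bf (Q3)} The genera of rank $a$ and determinant $D$ can be listed in time $(2aD)^{O(1)}$, with their Jordan decompositions at the primes dividing $2D$ and their exact masses. (The Euler product is evaluated in \cite{csmass} in terms of Bernoulli numbers and of at most one generalized Bernoulli number, of conductor $\leq4D$.)

\subsection{Maximal Hermitian lattices}\label{sub:herm}

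Let $\Phi_m$ be the $m$-th cyclotomic polynomial. Set $\mathcal O_m=\Z[t]/(\Phi_m)$ and $E=\mathcal O_m\otimes\Q$. Assume $m\geq3$, let $E^+$ be the real subfield of $E$, and let $\chi$ be the character of $E/E^+$. Let $H$ be a totally positive Hermitian form on an $E$-vector space of dimension $a$, and set $\delta=(-1)^{\lfloor a/2\rfloor}\det H$.

The $\mathcal O_m$-lattices $M$ which are maximal for the condition that $H(x,x)\in\mathcal O_m$ for all $x\in M$ form a single genus. Shimura's formula \cite[\S24]{shimura}, in the form given in \cite[\S4]{ghy}, asserts that the mass of this genus is
\begin{equation}\label{eq:shimura}
2^{1-a\varphi(m)/2}\prod_{i=1}^a|L_{E^+}(1-i,\chi^i)|\ \prod_{\mathfrak p}\lambda_{\mathfrak p}.
\end{equation}
Here $\mathfrak p$ runs over the primes of $E^+$. If $q$ denotes the norm of $\mathfrak p$, then
\[\lambda_{\mathfrak p}=\begin{cases}
(q^a-(-1)^a)/(q+1)&\text{if $\mathfrak p$ is inert and $\delta$ is not a norm at $\mathfrak p$},\\
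1/2&\text{if $\mathfrak p$ is ramified and $a$ is odd},\\
(q^a-1)/(2q+2)&\text{if $\mathfrak p$ is ramified, $a$ is even and $\delta$ is not a norm at $\mathfrak p$},\\
1&\text{otherwise.}\end{cases}\]
For instance, $m=a=4$ and $\delta=1$ give $1/46080$, the mass of $\mathrm E_8$ over $\Z[i]$. Each $L_{E^+}(1-i,\chi^i)$ is a product of $\varphi(m)/2$ numbers $-B_{i,\psi}/i$, where $\psi$ is a primitive Dirichlet character of some conductor $f\mid m$. In terms of the Bernoulli polynomial $B_i$, we have
\begin{equation}\label{eq:bern}
B_{i,\psi}=f^{i-1}\sum_{b=1}^f\psi(b)B_i(b/f),\qquad\text{hence}\qquad|B_{i,\psi}|\leq(mi)^i.
\end{equation}

\subsection{Saturated embeddings}

For a lattice $N$, let $\w_n(N)$ be the mass of the groupoid of the $(L,\iota)$ with $L$ unimodular of rank $n$ and $\iota:N\to L$ an isometric embedding with saturated image. We need an estimate which is uniform in $N$.

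\begin{prop}\label{prop:siegel}
If $N$ has rank $j\leq n/2-2$ and determinant $D$, then
\[\w_n(N)=\m_{n-j}\,D^{(n-j-1)/2}\,\bigl(1+O(2^{j-n/2})\bigr).\]
If $N$ is even, the same holds for $\w_n^\ev(N)$, with the right-hand side multiplied by $2^j\m_n^\ev/\m_n$.
\end{prop}

\begin{proof}
We may assume $j\geq1$. Fix one of the genera of unimodular lattices of rank $n$, and $L$ in it. By Siegel's theorem for primitive representations (\cite{siegel}, \cite[\S6.8]{kitaoka}), its contribution to $\w_n(N)$ is its mass multiplied by
\[\frac{\omega_{n-j}}{\omega_n}\,D^{(n-j-1)/2}\prod_p\beta_p.\]
Here, for $e$ large, $p^{-ej(j+1)/2}\beta_p$ is the probability that $j$ random vectors $x_1,\dots,x_j$ of $L\otimes\Z_p$ are independent mod $p$ and have the same Gram matrix mod $p^e$ as a fixed basis of $N$.

We choose these vectors one at a time. Assume that $x_1,\dots,x_i$ are given and independent mod $p$, with $i<j$, and let $P$ be their orthogonal. The inner products of the next vector $x$ with $x_1,\dots,x_i$ are uniformly distributed in $\Z_p^i$. Once they are fixed, $x$ is uniform in a coset of $P$. Denote by $\mathbb E$ the mean over this coset, and fix a faithful character $\psi$ of $\Q_p/\Z_p$. The condition $x.x\equiv c\bmod p^e$ contributes the factor
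\begin{equation}\label{eq:gauss}
\sum_{y\in p^{-e}\Z/\Z}\mathbb E\,\psi\bigl(y(x.x-c)\bigr).
\end{equation}

The bilinear form of $P/pP$ has rank $\geq n-2i\geq6$. Squaring the mean shows that a term with $2y\neq0$ has absolute value at most $|2y|_p^{i-n/2}$. These terms add up to $O(\eta_i)$, where $\eta_i=p^{1+i-n/2}$. The term $y=0$ is $1$. There remains the term $y=1/2$ for $p=2$. If $\xi$ is a characteristic vector of $L$, this term is $\mathbb E(-1)^{\xi.x-c}$, and it vanishes unless $\xi$ lies in the span of $x_1,\dots,x_i$ mod $2$.

A single class of $x$ modulo $pP$ has probability $p^{i-n}$, and the mean over this class is bounded by $\min(1,|2p^2y|_p^{-3})$. So this class contributes $O(p^{2+i-n})$ to \eqref{eq:gauss}. Excluding the at most $p^i$ classes which depend on $x_1,\dots,x_i$ mod $p$ thus changes \eqref{eq:gauss} by $O(\eta_i^2)$.

For $p$ odd we obtain $\beta_p=\prod_{i<j}(1+O(\eta_i))=1+O(p^{j-n/2})$. For $p=2$ and $L$ even, the term $y=1/2$ is $(-1)^c$ at each step. So $\beta_2=2^j(1+O(2^{j-n/2}))$ if $N$ is even, and $\beta_2=0$ otherwise. For $p=2$ and $L$ odd, at most $2^i$ classes of $x$ make $\xi$ enter the span at step $i+1$, and each later step contributes at most $2+O(\eta_{i'})$, with $i<i'<j$. All such sequences together contribute $O(\sum_{i<j}2^{2i-n}2^{j-i})=O(2^{2j-n})$, hence $\beta_2=1+O(2^{j-n/2})$.

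We have $\sum_pp^{j-n/2}=O(2^{j-n/2})$, and $\m_n^\ev=O(2^{-n}\m_n)$ by (Q2). This proves the proposition with $\m_n\omega_{n-j}/\omega_n$ in place of $\m_{n-j}$. The ratio of these two numbers is bounded above and below by (Q2), and it is $1+O(2^{j-n/2})$ because $\w_n(\Z^j)=\m_{n-j}$.
\end{proof}

\section{Lattices with an isometry}\label{sec:pairs}

In this section we fix $r,D\geq1$ and let $\Sigma$ be the set of primes dividing $D\cdot(r+1)!$. We have
\begin{equation}\label{eq:sigma}
\prod_{p\in\Sigma}p\leq4^{r+1}D.
\end{equation}
A function $F$ on $\mathcal P(r,D)$ is called \emph{local} if $F(N,h)$ only depends on the isomorphism classes of the $(N,h)\otimes\Z_p$ with $p\in\Sigma$. Our aim is to compute $\int_{\mathcal P(r,D)}F$ for such an $F$.

\subsection{An exact formula}

Let $V$ be a positive definite rational quadratic space of dimension $r$, equipped with an isometry $h$ of finite order. It is the orthogonal sum of the $V_m=\ker\Phi_m(h)$, and we write $r_m=\dim V_m=a_m\varphi(m)$. We only consider the indices $m$ with $V_m\neq0$. They satisfy $\log 2m=O(\varphi(m))$, and the prime factors of $2m$ are in $\Sigma$. Through $h$, the space $V_m$ is an $\mathcal O_m$-module. For $m\geq3$, its inner product is $\mathrm{Tr}_{E/\Q}H$ for a unique totally positive Hermitian form $H$.

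Call an $\mathcal O_m$-lattice of $V_m$ \emph{admissible} if its elements satisfy $x.x\in2\Z$ for $m\leq2$, or $H(x,x)\in\mathcal O_m$ for $m\geq3$. An admissible lattice is even, hence integral. Conversely, if $A$ is an integral $\mathcal O_m$-lattice then $2mA$ is admissible, since the different of $\mathcal O_m$ contains $m$. The maximal admissible lattices of $V_m$ form one genus (by Eichler's theorem for $m\leq2$).

A \emph{reference lattice} of $V$ is a sum $M=\bigoplus_mM_m$ with each $M_m$ maximal admissible. The mass $\m(V)$ of the groupoid of the pairs $(M,h)$ is the product of the masses of the genera of the $M_m$, which are given by \S\ref{sub:quad} and \S\ref{sub:herm}.

For an $h$-stable integral lattice $N\subset V$, set $N_m=N\cap V_m$. We write $N\prec M$ if $2mN_m\subset M_m$ for all $m$, and we denote by $\mathrm c(N)$ the number of reference lattices $M$ with $N\prec M$. By the above, $1\leq\mathrm c(N)<\infty$.

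Let $\mathcal V$ be a set of representatives for the isomorphism classes of the $(V,h)$ such that $V\otimes\Q_p$ contains an $h$-stable self-dual lattice for each $p\notin\Sigma$. Such a lattice is the sum of its intersections with the $V_m\otimes\Q_p$, as $p$ does not divide the order of $h$, and these intersections are maximal admissible. So the reference lattices of $V\in\mathcal V$ are self-dual outside $\Sigma$. Choose one of them, say $M$, and let $\mathcal N(V)$ be the set of $h$-stable integral lattices $N\subset V$ with $\det N=D$ and $N\prec M$. Any such $N$ coincides with $M$ at the primes outside $\Sigma$.

\begin{prop}\label{prop:formula}
For each local function $F$ we have
\begin{equation}\label{eq:formula}
\int_{\mathcal P(r,D)}F\;=\;\sum_{V\in\mathcal V}\m(V)\sum_{N\in\mathcal N(V)}\frac{F(N,h)}{\mathrm c(N)}.
\end{equation}
\end{prop}

\begin{proof}
The sets $\mathcal V$ and $\mathcal N(V)$ are finite, as we shall see below. For $(N,h)$ in $\mathcal P(r,D)$, the space $N\otimes\Q$ is isomorphic to a unique $V\in\mathcal V$. Fix $V$ and integrate $F(N,h)/\mathrm c(N)$ over the groupoid of the $(N,M')$, with $M'$ a reference lattice and $N\prec M'$. Apply \eqref{eq:fubini} in two ways. Summing first over $M'$ gives the contribution of $V$ to the left-hand side. Summing first over $N$ gives the integral of the function $M'\mapsto\sum_{N\prec M'}F(N,h)/\mathrm c(N)$.

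This last function is constant. Indeed, we have $M'=uM$ for some adelic isometry $u$ of $V$ commuting with $h$, and $N\mapsto uN$ preserves $\prec$, $\mathrm c$ and the local isomorphism classes.
\end{proof}

By \eqref{eq:burnside}, the case $r=n$, $D=1$ and $F=1$ is a formula for $|\X_n|$.

\subsection{The number of terms}

Let $N\subset V$ be $h$-stable and integral, of determinant $D$, and set $N^m=N\cap V_m^\perp$. The map $\Phi_m(h)$ induces an injection of $N/(N_m\perp N^m)$ into $N^m/\Phi_m(h)N^m$. Two roots of unity are at distance at most $2$, so
\begin{equation}\label{eq:index}
[N:N_m\perp N^m]\leq\bigl|\det\bigl(\Phi_m(h)\,|\,V_m^\perp\bigr)\bigr|\leq2^{\varphi(m)(r-r_m)}.
\end{equation}
In particular $\det N_m\leq4^{\varphi(m)r}D$. So any integral overlattice of $2mN_m$ contains it with index at most
\[I_m:=(2m)^{r_m}\,2^{\varphi(m)r}\sqrt D.\]

\begin{lemma}\label{lem:few}
\begin{itemize}
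\item[(i)] An $\mathcal O_m$-lattice of $V_m$ has at most $(2^rD)^{O(r_m)}$ sub-$\mathcal O_m$-lattices, or over-$\mathcal O_m$-lattices, of index $\leq I_m$.
\item[(ii)] The integers $|\mathcal N(V)|$ and $\mathrm c(N)$ are at most $(2^rD)^{O(r)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Dirichlet series which counts the sub-$\mathcal O_m$-lattices by their index is $\prod_{i=0}^{a_m-1}\zeta_E(s-i)$. Its value at $s=a_m+1$ is at most $\zeta(2)^{r_m}$, so there are at most $2^{r_m}I_m^{2a_m}$ of them with index $\leq I_m$. As $(2m)^{a_m}=2^{O(r_m)}$, we have
\begin{equation}\label{eq:Im}
I_m^{2a_m}=(2m)^{2a_mr_m}\,4^{r_mr}D^{a_m}\leq(2^rD)^{O(r_m)}.
\end{equation}
Overlattices are counted by duality. This proves (i), and the bound on $\mathrm c(N)$ follows by taking the product over $m$.

Let $N\in\mathcal N(V)$. Set $V_{<m}=\bigoplus_{m'<m}V_{m'}$ and $N_{<m}=N\cap V_{<m}$, and define $N_{\leq m}$ likewise. Let $G_m$ be the projection of $N_{\leq m}$ to $V_m$. We recover $N$ by making three choices for each $m$, in increasing order of $m$.

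(a) Choose $2mN_m\subset M_m$, which has index $\leq I_m$.

(b) Choose $G_m\supset N_m$, which has index $\leq I_m$ by \eqref{eq:index}.

(c) Choose the $h$-equivariant map $G_m\to V_{<m}/N_{<m}$ whose graph is $N_{\leq m}/N_{<m}$.

\noindent The map in (c) is an $\mathcal O_m$-linear map with values in $\Phi_m(h)^{-1}N_{<m}/N_{<m}$, a module of order $\leq2^{\varphi(m)r}$. As $G_m$ is projective of rank $a_m$, there are at most $2^{r_mr}$ such maps. We conclude by (i), since $\sum_mr_m=r$.
\end{proof}

The count in step (c) is the familiar one which underlies parabolic descent for orbital integrals on $\mathrm{GL}_r$.

\subsection{Evaluating the formula}

Let $\Z_{(\Sigma)}$ be the ring of rational numbers whose denominator is prime to $\Sigma$.

\begin{prop}\label{prop:algo}
In time $(2^rD)^{O(r)}$ one can list the terms of \eqref{eq:formula}. Each term is given by the rational number $\m(V)/\mathrm c(N)$ and by a $\Z_{(\Sigma)}$-lattice with a bilinear form and an isometry, which is isomorphic to $(N,h)$ over $\Z_p$ for all $p\in\Sigma$.
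\end{prop}

\begin{proof}
{\it The spaces.} The possible characteristic polynomials of $h$ have degree $r$ and coefficients bounded by $2^r$, so they can be listed. Fix one. By the theorems of Hasse--Minkowski \cite[Ch.~IV]{serre} and of Landherr \cite[Ch.~10]{scharlau}, the possible $V_m$ are as follows.

For $m\leq2$, they are classified by a positive squarefree determinant with prime factors in $\Sigma$, and by Hasse invariants which are trivial outside $\Sigma$. These are subject to the product formula and to the usual local conditions in dimension $\leq2$. For $m\geq3$, they are classified by the set of primes of $E^+$ at which $\det H$ is not a norm. This may be any set of non-split primes above $\Sigma$ of even cardinality. So there are at most $4^{r|\Sigma|}$ spaces $V$ for each polynomial, which is acceptable by \eqref{eq:sigma}.

{\it Local models.} We do not need $V_m$ itself, but only a space $V'_m$ isomorphic to it at each $p\in\Sigma$. We may take a diagonal form $\langle1,\dots,1,d\rangle$ with $d$ an integer of $E^+$ for $m\geq3$. For $m\leq2$ we may take a diagonal form with at most three entries $\neq1$, since a $p$-adic quadratic space of dimension $\geq4$ represents $1$. The entries can be chosen with valuation $0$ or $1$ at each prime above $p$. As $1+p^3x$ is a square for any local integer $x$, their classes modulo norms, or squares, only depend on their residues mod $p^4$. Suitable residues are found by exhaustion in time $(2^rp)^{O(\varphi(m))}$, and are combined by the Chinese remainder theorem.

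The $\Z$-lattices of $V$ which agree with $M$ outside $\Sigma$ correspond, through their completions, to the $\Z_{(\Sigma)}$-lattices of $V'=\bigoplus V'_m$. All the lattices which define $\mathcal N(V)$ and $\mathrm c(N)$ are of this kind, so we work in $V'$ from now on. The primes $\mathfrak P$ of $\mathcal O_m$ above $\Sigma$ are found by factoring $\Phi_m$ mod $p$.

{\it A reference lattice and its mass.} Start from twice the diagonal lattice of $V'_m$, which is admissible. Replace it by a minimal admissible overlattice as long as there is one. At each step there are at most $p^{r_m}$ candidates for each $\mathfrak P\mid p$. The number of steps is bounded by the base $2$ logarithm of the order of the initial residue. This yields $M_m$. Then $\m(V)$ is computed by \eqref{eq:shimura} and \eqref{eq:bern}, and by (Q3) for $m\leq2$, where we have $\det M_m\leq4^r\prod_{p\in\Sigma}p^3$.

{\it The inner sum.} The sublattices of index $\leq I_m$ of a given lattice are listed by passing repeatedly to maximal sublattices and removing duplicates. For each $\mathfrak P$ of norm $\leq I_m$, a lattice has at most $I_m^{a_m}$ maximal sublattices with quotient $\mathcal O_m/\mathfrak P$. Overlattices are listed in the same way. By Lemma~\ref{lem:few}(i) and \eqref{eq:Im}, this takes time $(2^rD)^{O(r)}$. It gives the choices (a) and (b), as well as each $\mathrm c(N)$. The maps in (c) are found by linear algebra. Among the resulting lattices we keep those which are integral, have a residue of order $D$ and satisfy $N\prec M$, and we remove duplicates.
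\end{proof}

\begin{cor}\label{cor:bound}
The pairs in $\mathcal P(r,D)$ for which the eigenvalues $1$ and $-1$ of $h$ have multiplicities $a_1$ and $a_2$ have total mass at most
\[r^{(a_1^2+a_2^2)/4+c^2/8}\,(2^rD)^{O(r)},\qquad\text{where } c=r-a_1-a_2.\]
\end{cor}

\begin{proof}
Formula \eqref{eq:formula} has at most $(2^rD)^{O(r)}$ terms, so it is enough to bound $\m(V)$. For $m\leq2$, the factor of index $m$ is at most $r^{a_m^2/4}(2^rD)^{O(r)}$, by (Q1) and \eqref{eq:omega}. For $m\geq3$, we have $\prod\lambda_{\mathfrak p}\leq(4^{r+1}D)^{r_m}$ by \eqref{eq:sigma}. By \eqref{eq:bern}, the product of the $L$-values is at most
\[(ma_m)^{\varphi(m)a_m(a_m+1)/4}\leq r^{r_m^2/(4\varphi(m))}2^{O(r_m^2)}.\]
We conclude since $\varphi(m)\geq2$ and $\sum_{m\geq3}r_m^2\leq c^2$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

In this section, ``few'' means at most $(2\mu)^{O(n^2)}$, and ``quickly'' means in that time.

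\subsection{The possible lattices of short vectors}

Let $\mathcal S$ be a set of representatives for the isometry classes of lattices $S$ of rank $\leq n$ with $S=S(\leq\mu)$, including $S=0$.

\begin{lemma}\label{lem:S}
The set $\mathcal S$ has few elements, all of determinant $\leq\mu^n$. There are few isometric embeddings between any two of them. These lattices and embeddings can be listed quickly.
\end{lemma}

\begin{proof}
Each $S$ has a finite index sublattice $S_0$ with a basis of vectors of norm $\leq\mu$. Its Gram matrix has entries in $[-\mu,\mu]$ and determinant $\leq\mu^n$. Then $S/S_0$ is a subgroup of $\res S_0$ generated by $n$ elements, which leaves at most $\mu^{n^2}$ choices.

A vector of $S$ of norm $\leq\mu$ is determined by its inner products with the basis of $S_0$, and they lie in $[-\mu,\mu]$. So these vectors are found among $(2\mu+1)^n$ candidates. An embedding $S\to S'$ is determined by the images of the basis of $S_0$, hence is found among $(2\mu+1)^{n^2}$ candidates. This also gives an isometry test, with which we remove duplicates.
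\end{proof}

\subsection{A triangular system}

Fix a parity, and let $L$ run over the classes in $\X_n$ of that parity. For $S\in\mathcal S$ and $\gamma\in\OO(S)$, set
\[\mathrm a(S,\gamma)=\sum_{[L]}\frac{1}{|\OO(L)|}\,\bigl|\{(g,\iota)\mid g\in\OO(L),\ \iota:S\to L\text{ an isometric embedding},\ g\iota=\iota\gamma\}\bigr|.\]
Define $\mathrm b(S,\gamma)$ in the same way, with the additional condition $\iota(S)=L(\leq\mu)$. Both are class functions of $\gamma$.

Each $g\in\OO(L)$ preserves $L(\leq\mu)$. So for each $g$, and each of the $|\OO(S)|$ isometries $\iota:S\to L(\leq\mu)$ when there are any, there is a unique $\gamma$ with $g\iota=\iota\gamma$. This proves
\begin{equation}\label{eq:count}
\bigl|\{[L]\mid L(\leq\mu)\simeq S\}\bigr|=\frac1{|\OO(S)|}\sum_{\gamma\in\OO(S)}\mathrm b(S,\gamma).
\end{equation}

Let $\mathrm e(S,\gamma;S',\gamma')$ be the number of isometric embeddings $f:S\to S'$ with $f\gamma=\gamma'f$. Any embedding of $S$ in $L$ has its image in $L(\leq\mu)$. So it factors uniquely through any given isometry $S'\to L(\leq\mu)$. Averaging over these isometries, we find
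\[\mathrm a(S,\gamma)=\sum_{S'\in\mathcal S}\frac1{|\OO(S')|}\sum_{\gamma'\in\OO(S')}\mathrm e(S,\gamma;S',\gamma')\,\mathrm b(S',\gamma').\]
The term $S'=S$ is the mean of $\mathrm b(S,f\gamma f^{-1})$ over $f\in\OO(S)$, which is $\mathrm b(S,\gamma)$. Therefore
\begin{equation}\label{eq:triangular}
\mathrm b(S,\gamma)=\mathrm a(S,\gamma)-\sum_{S'\neq S}\frac1{|\OO(S')|}\sum_{\gamma'\in\OO(S')}\mathrm e(S,\gamma;S',\gamma')\,\mathrm b(S',\gamma').
\end{equation}
In a nonzero term of this sum, $S'$ has either a larger rank than $S$, or the same rank and a smaller determinant. So \eqref{eq:triangular} determines $\mathrm b$ from $\mathrm a$ recursively.

The values of $\mathrm a$ and $\mathrm b$ have polynomially many digits in $n$ and $\log\mu$, since their denominators divide $|\mathrm{GL}_n(\Z/3)|$. By Lemma~\ref{lem:S}, it only remains to compute each $\mathrm a(S,\gamma)$ quickly.

\subsection{The right-hand side of the system}

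Set $r=n-\rk S$. To a triple $(L,g,\iota)$ counted by $\mathrm a(S,\gamma)$ we attach the pair $(N,h)$, where $N=L\cap\iota(S)^\perp$ and $h=g|_N$. Its determinant is that of the saturation of $\iota(S)$, so it divides $\det S$.

Conversely, given $(N,h)$, the triple is determined by the Lagrangian $I=L/(S\perp N)$ of $\res S\perp\res N$. The Lagrangians which occur are exactly those which are stable under $(\gamma,h)$, meet $\res N$ trivially, and define an overlattice of the chosen parity. Let $F_{S,\gamma}(N,h)$ be their number. By \eqref{eq:fubini},
\begin{equation}\label{eq:aS}
\mathrm a(S,\gamma)=\sum_{D\mid\det S}\ \int_{\mathcal P(r,D)}F_{S,\gamma}.
\end{equation}

The function $F_{S,\gamma}$ only depends on $(N,h)\otimes\Z_p$ for $p\mid2D$, so it is local. It is evaluated quickly by running over all subgroups of $\res S\perp\res N$. Indeed, this group has order $\leq\mu^{2n}$, and each of its subgroups is generated by $n$ elements.

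For $r=0$ the only pair is $N=0$. For $r\geq1$, Proposition~\ref{prop:algo} lists the terms of each integral in \eqref{eq:aS} in time $(2^n\mu^n)^{O(n)}$, and they are added in time polynomial in the length of that list. This proves Theorem~\ref{thmA}. \qed

\section{Proof of Theorem~\ref{thmB}}

\subsection{Coinvariant lattices}\label{sub:coinv}

Let $L$ be unimodular and $g\in\OO(L)$. The \emph{coinvariant pair} of $g$ is $(N,h)$, where $N\subset L$ is the orthogonal of $\ker(g-1)$ and $h=g|_N$. As $L$ projects onto $N^\sharp$, we have $(1-h)N^\sharp=(1-g)L\subset N$.

Let $\mathcal C_j$ be the groupoid of the pairs $(N,h)$ of rank $j$ with $\det(1-h)\neq0$ and $(1-h)N^\sharp\subset N$. They satisfy
\begin{equation}\label{eq:det}
\det N\leq\det(1-h)\leq2^j.
\end{equation}
We have $\det N=2^j$ if and only if $h=-1$ and $N=2N^\sharp$, that is, $N=\sqrt2\,U$ with $U$ unimodular. These pairs have total mass $\m_j$.

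Conversely, if $(N,h)$ is in $\mathcal C_j$ and $N$ is saturated in $L$, then $h$, extended by the identity on $N^\perp$, preserves $L$. So \eqref{eq:fubini} gives
\begin{equation}\label{eq:TjC}
\T_j(n)=\int_{(N,h)\in\mathcal C_j}\w_n(N).
\end{equation}
By \S\ref{sec:not}(i) we also have
\[\w_n(N)=\sum_{[K]}\frac{|\mathrm{Isom}(\res N,-\res K)|}{|\OO(K)|},\]
where $K$ runs over the lattices of rank $n-j$ and determinant $\det N$. The numerator only depends on the genus of $K$. It is found by trying the at most $2^{j^2}$ group homomorphisms. So $\w_n(N)$ is a local function, computable in time $2^{O(j^2)}n^{O(1)}$ by (Q3).

Membership in $\mathcal C_j$ is also a local condition. The last assertion of Theorem~\ref{thmB} thus follows from Proposition~\ref{prop:algo}, applied to $r=j$ and to each $D\leq2^j$. In the even case we only keep the isometries which define an even overlattice.

\subsection{Involutions dominate}

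\begin{lemma}\label{lem:Cj}
Let $j\geq1$ and $0\leq t\leq j$. The pairs of $\mathcal C_j$ with $\rk(h+1)=t$ and with a given determinant $D=2^j/\Delta$ have total mass $O\bigl(\omega_j\,\Delta^{j/2}\,(C/j)^{jt/8}\bigr)$.
\end{lemma}

\begin{proof}
Let $(N,h)$ be such a pair. Set $K=N\cap\ker(h+1)$, of rank $b=j-t$, and $Z=N\cap K^\perp$. By \eqref{eq:index}, the index $i=[N:K\perp Z]$ is at most $2^t$. We count successively the possibilities for $Z$, for $K$ and for $N$.

The lattice $Z^\sharp$ is the projection of $N^\sharp$, so $(1-h^2)Z^\sharp=(1-h^2)N^\sharp\subset Z$. Hence $\det Z\leq2^t$. As $h|_Z$ has no eigenvalue $\pm1$, Corollary~\ref{cor:bound} shows that the possible pairs $(Z,h|_Z)$ have mass at most $j^{t^2/8}2^{O(t^2)}$.

From $\det K\det Z=i^2D$ we get $2^{-t}D\leq\det K\leq4^tD$. Project the inclusion $(1-h)N^\sharp\subset N$ to $K\otimes\Q$. It shows that $2K^\sharp$ lies in the projection of $N$, which contains $K$ with index $i$. So the group $2\res K$ has order $e\leq2^t$. Write $\res K=\bigoplus_{l=1}^b\Z/d_l$ with $d_1\mid\dots\mid d_b$, and let $s$ be the number of odd $d_l$. Then $\det K=2^{b-s}e$, hence $2^s\leq2^t\Delta$.

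The $d_l$ are determined by $s$ and by the isomorphism class of $2\res K$. For given $D$ and $t$, there are thus $2^{O(t+1)}$ possibilities for them, and $\nu=O(t+1)$ in (Q1). Let $e_l$ be the order of $2(\Z/d_l)$, so that $e=\prod e_l$. For $l<l'$, the ratio $d_{l'}/d_l$ is at most $e_{l'}$ if $d_l$ is even, and at most $2e_{l'}$ otherwise. Hence
\[\prod_{l<l'}(d_{l'}/d_l)^{1/2}\leq(2^se)^{b/2}\leq(4^t\Delta)^{j/2}.\]
By (Q1), the possible $K$ have mass at most $\omega_{j-t}\Delta^{j/2}2^{O(jt+1)}$. This also holds for $b\leq2$, since then $\det K\leq 2^{O(t+1)}$.

Finally, $N/(K\perp Z)$ is a subgroup generated by $t$ elements of a group of order at most $4^tD\leq8^j$. So there are at most $8^{jt}$ choices for $N$. Multiply the three bounds. By \eqref{eq:omega} we have $\omega_{j-t}=\omega_j\,j^{-(2jt-t^2)/4}e^{O(jt)}$, and we conclude since $(2jt-t^2)/4-t^2/8\geq jt/8$.
\end{proof}

\begin{prop}\label{prop:Tj}
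Uniformly for $0\leq j\leq n/2-2$, we have
\[\T_j(n)=2^{j(n-j-1)/2}\,\m_j\,\m_{n-j}\,\Bigl(1+O\bigl((3/4)^{n/2-j}\bigr)\Bigr).\]
The same holds for $\T_j^\ev(n)$, with the right-hand side multiplied by $2^j\m_n^\ev/\m_n$.
\end{prop}

\begin{proof}
We may assume $j\geq1$. Insert Proposition~\ref{prop:siegel} in \eqref{eq:TjC}. The pairs $(\sqrt2\,U,-1)$, which are all even, give the main term. By Lemma~\ref{lem:Cj} and (Q2), the contribution of the pairs with given $t$ and $\Delta$, divided by the main term, is
\[O\bigl(\Delta^{-(n-2j-1)/2}\,(C/j)^{jt/8}\bigr).\]
For $t=0$ the group $\res N$ is killed by $2$. The remaining values of $\Delta$ are then $2,4,8,\dots$, and they contribute $O(2^{j-n/2})$.

For $t>0$ we have $t\geq2$. Since $\Phi_m(1)\leq3^{\varphi(m)/2}$ for $m\geq3$, Formula \eqref{eq:det} gives $\Delta\geq4/3$. There are at most $2^j$ values of $\Delta$, and $\sum_{t=1}^j2^j(C/j)^{jt/8}$ is bounded independently of $j$. So these pairs contribute $O((3/4)^{n/2-j})$.
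\end{proof}

\subsection{End of the proof}

An isometry $g$ cannot satisfy both $\rk(g-1)<n/2$ and $\rk(g+1)<n/2$. So \eqref{eq:burnside} and the symmetry $g\mapsto-g$ give
\begin{equation}\label{eq:split}
|\X_n|=2\sum_{j\leq n/2-2}\T_j(n)+R,
\end{equation}
where $R$ is the mass of the unimodular pairs with $a_1,a_2<n/2+2$, in the notation of Corollary~\ref{cor:bound}. For these pairs we have $a_1^2+a_2^2+c^2/2\leq(n/2+2)n$, hence $R\leq n^{n^2/8}e^{O(n^2)}$.

Set $\tau_j=2^{j(n-j-1)/2}\omega_j\omega_{n-j}$. By (Q2), the main term in Proposition~\ref{prop:Tj} is $\asymp\tau_j$, and in particular $\T_j(n)=O(\tau_j)$. By \eqref{eq:omega},
\[\tau_k=n^{n^2/8+(n/2-k)^2/2}e^{O(n^2)},\qquad\text{so that}\qquad R/\tau_k\leq n^{-\epsilon^2n^2/2}e^{O(n^2)}.\]

For $\frac12\leq x\leq y$, the convexity of $\log\Gamma$ and Stirling's formula give $\Gamma(x)/\Gamma(y)\leq(C/y)^{y-x}$. For $j\leq n/2-2$ we deduce
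\[\frac{\tau_{j+1}}{\tau_j}=\frac{(2\pi)^{(n-2j-1)/2}}{\sqrt2}\,\frac{\Gamma((j+1)/2)}{\Gamma((n-j)/2)}\leq(C/n)^{(n-2j-1)/2}.\]
For $n$ large all these ratios are at most $1/4$, and the one with $j=k$ is at most $(C/n)^{\epsilon n-1/2}$. So $R$ and the terms with $j>k$ in \eqref{eq:split} add up to $O_\epsilon((3/4)^{\epsilon n}\tau_k)$. We conclude by Proposition~\ref{prop:Tj} for $j=k$.

In the even case, $R$ can only decrease, and $\tau_j$ is multiplied by $2^j\m_n^\ev/\m_n=e^{O(n)}$. This doubles the ratios above, and the same argument applies. \qed

\section{Proof of Theorem~\ref{thmC}}

We treat the two assertions together. In the first we set $s=7$ and $\Lambda=\sqrt2\,\mathrm E_7^\sharp$. In the second, where all unimodular lattices are taken even and the superscripts are understood, we set $s=8$ and $\Lambda=\sqrt2\,\mathrm E_8$. The lattice $\Lambda$ has minimum $3$ or $4$ and determinant $64$ or $256$ respectively. It is generated by its minimal vectors, and $(\Lambda,-1)$ is in $\mathcal C_s$. In this section, a \emph{root} is a vector of norm $1$ or $2$.

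\begin{lemma}\label{lem:Lambda}
Let $L$ be unimodular and $g\in\OO(L)$ with $\rk(g-1)\leq s$. Then $g\notin\W(L)$ if and only if the coinvariant pair $(N,h)$ of $g$ is isomorphic to $(\Lambda,-1)$.
\end{lemma}

For even lattices and $\rk(g-1)\leq7$, a similar argument is in \cite[\S5]{wangyi}.

\begin{proof}
We first assume that $N$ has rank $j\geq1$ and no root, and we show $(N,h)\simeq(\Lambda,-1)$. The Hermite constants satisfy $\gamma_j^j=1,\frac43,2,4,8,\frac{64}3,64,256$ for $j=1,\dots,8$ \cite[Ch.~1]{splag}.

In the even case, $4^j\leq\gamma_j^j\det N$ and \eqref{eq:det} force $j=8$ and $\det N=2^8$. So $h=-1$ and $N=\sqrt2\,U$, with $U\simeq\mathrm E_8$ as $N$ has no root.

In the other case, assume for a moment that $g$ has prime order $p$. For $p$ odd, $j$ would be $2$, $4$ or $6$, with $3^j\leq\gamma_j^j\det N\leq\gamma_j^j3^{j/2}$, which is impossible. So $h=-1$, and $N^*=\sqrt2\,N^\sharp$ is integral. Its determinant is a power of $2$ which is at most $(2/3)^j\gamma_j^j$. This bound is $<2$ for $j\leq6$, and $<4$ for $j=7$. Moreover $N^*$ has no vector of norm $1$, since otherwise $N$ would have a summand $\sqrt2\,\Z$. As $\Z^j$ is the only unimodular lattice of rank $j\leq7$, we get $j=7$ and $\det N^*=2$. Gluing with $\mathrm A_1$ shows that $N^*$ is the orthogonal of a norm $2$ vector in $\Z^8$ or in $\mathrm E_8$. So $N^*\simeq\mathrm E_7$ and $N\simeq\Lambda$.

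For $g$ of any order, apply this to the powers of $g$ of prime order. Their coinvariant lattices are saturated in $N$ and have rank $7$, so they are equal to $N$. Hence $N\simeq\Lambda$ and $h^{2^u}=-1$ for some $u\geq0$. As $j$ is odd, we have $u=0$.

We now drop the assumption on $N$, and assume $g\notin\W(L)$. Choose $w\in\W(N)\subset\W(L)$ such that $wh$ preserves a Weyl chamber of $N$. Then $wh$ fixes an interior point of this chamber. So the coinvariant lattice of $wg$ is a nonzero saturated sublattice of $N$ without roots. By the above it has rank $s$, so it is $N$. Thus $N$ has no root, and $(N,h)\simeq(\Lambda,-1)$.

Conversely, any $g\in\W(L)$ is a product of reflections in roots orthogonal to $\ker(g-1)$, and $\Lambda$ has no root.
\end{proof}

The number $|\X_n|-\mathrm K_n$ is the mass of the unimodular pairs $(L,g)$ with $g\notin\pm\W(L)$. By Theorem~\ref{thmB} with $k=s+1$, the pairs such that both $g-1$ and $g+1$ have rank $>s$ have mass $e^{O(n)}\omega_{n-s-1}$. We call any quantity of at most this size \emph{negligible}. Note that $\T_{s+1}(n)$ is negligible. Up to replacing $g$ by $-g$, Lemma~\ref{lem:Lambda} shows that the other pairs are those with coinvariant pair $(\Lambda,-1)$ and with $g\notin-\W(L)$.

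This last condition may be ignored. Indeed, if it fails, the roots of $L$ span a space of dimension at least $\rk(g+1)=n-s$, which is $>s$ for $n$ large. A product $g'$ of reflections in $s+1$ independent roots satisfies $\rk(g'-1)=s+1$. So these $L$ have total mass at most $\T_{s+1}(n)$. Each of them contains at most $e^{O(n)}$ copies of $\Lambda$, since it has at most $5^n$ vectors of norm $\leq4$ by a packing argument.

Up to negligible terms, we have thus found
\[\frac{2\,\w_n(\Lambda)}{|\OO(\Lambda)|}\;\sim\;\frac{2\,(\det\Lambda)^{(n-s-1)/2}}{|\OO(\Lambda)|}\,\m_{n-s}.\]
The equivalent follows from Proposition~\ref{prop:siegel}. In the even case, we apply it both to $\Lambda$ and to $\mathrm E_8$, and use $\w_n^\ev(\mathrm E_8)=\m^\ev_{n-8}$. By (Q2) and \eqref{eq:omega}, this term exceeds the negligible ones by a factor $n^{n/2}e^{O(n)}$. We conclude since $|\OO(\mathrm E_7)|=2\,903\,040$ and $|\OO(\mathrm E_8)|=696\,729\,600$. \qed

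\end{document}
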